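\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Kh}{\widetilde{Kh}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\He}{\mathbf{e}}
\newcommand{\Ht}{\mathbf{t}}

\begin{document}

\title[Rogers-Ramanujan type series in Khovanov homology]{Rogers-Ramanujan type series in the colored Khovanov homology of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K18; Secondary: 33D15, 11P84}
\keywords{$q$-series, colored Khovanov homology, tails, alternating links}

\begin{abstract}
We lift the Rogers-Ramanujan type evaluations of tails of colored Jones polynomials to link homology. We prove a K\"unneth formula for the tail of the reduced colored Khovanov homology of any non-split alternating link. We then determine this homology over $\mathbb{Z}$ for a class containing all two-bridge links and all links with an alternating Montesinos diagram. For $(2,2k+1)$ torus knots, the answer is given by the two-variable Andrews-Gordon series.
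\end{abstract}

\maketitle

\section{Introduction}

The sum sides of the Rogers-Ramanujan identities admit a second variable which the product sides do not. Write $(x)_n=\prod_{r=0}^{n-1}(1-xq^r)$ and, for $k\geq 2$, put
\begin{equation*}
A_k(x,q)=\sum_{N_1\geq\dotsb\geq N_{k-1}\geq 0}\frac{x^{N_1+\dotsb+N_{k-1}}\,q^{N_1^2+\dotsb+N_{k-1}^2+N_1+\dotsb+N_{k-1}}}{(q)_{N_1-N_2}\dotsm(q)_{N_{k-2}-N_{k-1}}(q)_{N_{k-1}}}.
\end{equation*}
Andrews \cite[Chapter 7]{an} showed that $A_k$ counts the partitions $\lambda$ with no part equal to $1$ and $\lambda_r-\lambda_{r+k-1}\geq 2$, where $x$ marks the number of parts. One of the Andrews-Gordon identities reads $(q)_\infty A_k(1,q)=h_{2k+1}$, where
\begin{equation*}
h_b=\sum_{n\geq 0}(-1)^{bn}q^{\frac{bn(n+1)}{2}-n}(1-q^{2n+1}).
\end{equation*}

The series $h_b$ are ubiquitous in knot theory. The colored Jones polynomials of an alternating link $K$ converge to a series $\Phi_K(q)$, the tail \cite{ar,gl}. It depends only on the reduced Tait graph of $K$ and is multiplicative when graphs are glued along an edge \cite{ad}. Keilthy and Osburn \cite{ko} proved 43 evaluations of tails as products of the $h_b$, conjectured by Garoufalidis, L\^e and Zagier, and their table was extended in \cite{bo,os}. The entry for $8_5$ was left open. This tail is not such a product \cite{os}, although multisums are known for it and for some other pretzel knots \cite{ha,eh}.

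Rozansky \cite{ro2} discovered that $\Phi_K(q)$ is, up to normalization, the Euler characteristic of a bigraded \emph{tail homology}. This raises the question of whether the evaluations above come from the homology itself. Garoufalidis, Norin and Vuong \cite{gnv} asked how the tail homology refines the structure of $\Phi_K(q)$, and pointed out that it could not be effectively computed. We know of no published calculation for a link with $\Phi_K\neq 1$. Rogers-Ramanujan series do occur in the conjectures of \cite{gor} on the stable homology of torus knots. Related multisums for the HOMFLY-PT theory appear in \cite{be,ggs,xu}.

We answer the question for reduced homology, which corresponds to the normalization of $\Phi_K(q)$ in \cite{gl,ko}. Let $\Kh_n^{i,j}(K)$ be the reduced $n$-colored Khovanov homology of $K$, with homological degree $i$ and quantum degree $j$ normalized as in Section 3. For knots it was defined by Khovanov \cite{kh}. With coefficients in a field, set
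\begin{equation*}
\Psi_K(t,q)=\lim_{n\to\infty}\sum_{i,j}t^{\,j-i}q^{\,j/2}\dim\Kh_n^{i,j}(K).
\end{equation*}
We write $\qb{m}{k}$ for the $q$-binomial coefficient, with $\qb{\infty}{k}=1/(q)_k$.

\begin{thm}\label{main}
Let $K$ be a non-split alternating link with reduced Tait graph $G$.
\begin{enumerate}
\item[(i)] For $n>j$, the group $\Kh_n^{i,j}(K)$ is independent of $n$ and depends only on the plane graph $G$. The series $\Psi_G:=\Psi_K$ satisfies $\Psi_G(-1,q)=\Phi_K(q)$.
\item[(ii)] If $G$ is the union of two connected subgraphs $G_1$ and $G_2$ which meet in one vertex or in one edge, then $\Psi_G=\Psi_{G_1}\Psi_{G_2}$.
\item[(iii)] Suppose that $G$ is $2$-connected and that a vertex $o$ lies on every cycle. Root the tree $G-o$ at a neighbor of $o$, and let $v$ range over its other vertices. Then, over every field,
\begin{equation}\label{tree}
\Psi_G(t,q)=\sum_{(n_v)\geq 0}\ \prod_{v}t^{n_v}q^{\frac{n_v(n_v+1)}{2}}\qb{m_v}{n_v},
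\end{equation}
where $m_v=\infty$ if $v$ is adjacent to $o$, and otherwise $m_v$ is the sum of $n_c$ over the children $c$ of $v$.
\end{enumerate}
\end{thm}

Part (i) is the reduced analogue of results in \cite{ro2}. Parts (ii) and (iii) are new. For a polygon with $b$ sides, (\ref{tree}) becomes
\begin{equation*}
H_b=H_b(t,q)=\sum_{n_1\geq\dotsb\geq n_{b-2}\geq 0}\frac{t^{\sum_r n_r}\,q^{\sum_r n_r(n_r+1)/2}}{(q)_{n_1-n_2}\dotsm(q)_{n_{b-3}-n_{b-2}}(q)_{n_{b-2}}}.
\end{equation*}
The alternating sum $H_b(-1,q)=h_b$ is an intermediate step in the proofs of \cite{ko}. Theorem \ref{main} shows that each of its monomials is a homology class.

Let $\mathcal{A}$ be the class of graphs obtained from single edges and the graphs in (iii) by repeated gluing as in (ii).

\begin{cor}\label{c1}
If $G\in\mathcal{A}$, then the integral groups $\Kh_n^{i,j}(K)$ with $n>j$ are free, and $\Psi_K$ is a product of sums (\ref{tree}). This applies to every two-bridge link and every link with an alternating Montesinos diagram. All 43 evaluations in \cite{ko} hold with $\Psi$ and $H_b$ in place of $\Phi$ and $h_b$, and
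\begin{equation}\label{85}
\Psi_{8_5}(t,q)=\sum_{k,l\geq 0}\frac{t^{2k+2l}q^{k^2+k+l^2+l}}{(q)_k(q)_l}\,(-tq)_{k+l}\,(-tq^{k+1})_\infty(-tq^{l+1})_\infty .
\end{equation}
\end{cor}

Some values are listed in Table \ref{tbl}, where $-K$ is the mirror of $K$ and the conventions are those of \cite{ko}. At $t=-1$, (\ref{85}) is Hajij's formula \cite{ha}.

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c|c|}
\hline
$K$ & $\Psi_K$ & $\Psi_{-K}$ & $K$ & $\Psi_K$ & $\Psi_{-K}$\\ \hline
$3_1$ & $H_3$ & $1$ & $7_4$ & $H_4^2$ & $H_3$\\
$4_1$ & $H_3$ & $H_3$ & $7_7$ & $H_3^3$ & $H_3^2$\\
$5_1$ & $H_5$ & $1$ & $8_2$ & $H_3H_6$ & $H_3$\\
$5_2$ & $H_4$ & $H_3$ & $8_4$ & $H_3$ & $H_4H_5$\\
$6_2$ & $H_3H_4$ & $H_3$ & $8_5$ & (\ref{85}) & $H_3$\\ \hline
\end{tabular}
\caption{\label{tbl}}
\end{table}

The new grading recovers Andrews' variable $x$. It also sees the colorings of $G$.

\begin{cor}\label{c2}
{\rm (a)} For $k\geq 2$, the $(2,2k+1)$ torus knot whose Tait graph is a polygon satisfies
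\begin{equation*}
\Psi_K(t,q)=(-tq)_\infty\,A_k(t^2,q).
\end{equation*}
{\rm (b)} Let $G\in\mathcal{A}$ have $V$ vertices, and let $r_p$ be the coefficient of $t^pq^p$ in $\Psi_G$. The chromatic polynomial of $G$ is $Q\sum_{p}(-1)^pr_p\,(Q-1)^{V-1-p}$.
\end{cor}

Section 2 collects what we need about categorified projectors and proves a rank inequality. In Section 3, we construct $\Psi_K(t,q)$ and derive rules for series and parallel composition of Tait graphs. Section 4 contains the proofs of the results above. The composition rules give (\ref{tree}) as an upper bound, and the difficulty is to show that nothing cancels. We reduce this to a single cabled clasp, which we treat with the deformation of Batson and Seed \cite{bs}.

Our method does not evaluate $\Psi_G$ outside $\mathcal{A}$, where the first case is the complete graph on four vertices. Nor does it determine Rozansky's unreduced groups. We expect Corollary \ref{c2}(b) to hold for all alternating links, but have no proof.

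\section{Preliminaries}

We use Bar-Natan's category of dotted cobordisms \cite{bn}, with two dots equal to zero, over $\mathbb{Z}$ or a field. Complexes are bounded below and finite in each homological degree, and the differential lowers that degree. Homotopy equivalence is written $\simeq$. Let $a$ be the shift of $(i,j)$ by $(0,1)$ and $s$ the shift by $(1,1)$. In the variables of $\Psi_K$,
\begin{equation}\label{sa}
s=q^{1/2},\qquad a=tq^{1/2}.
\end{equation}
A circle is isomorphic to $a^{-1}\oplus a$, so every complex can be written in terms of circle-free diagrams. A crossing is the complex $s\,c_1\to c_0$, where $c_0$ and $c_1$ are its smoothings and the map is a saddle. We make no further shifts. Thus a third Reidemeister move has no effect, and a second move which adds two crossings multiplies by $s$. Adding a kink multiplies by $a^{-1}$ if its $0$-smoothing splits off a circle, and by $sa$ otherwise.

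We write $MN$ for $M$ placed on top of $N$, and $M\otimes N$ for $M$ placed to the left of $N$. Let $U_r$ be the cup on the points $r,r+1$, let $\bar U_r$ be the corresponding cap, and let $\tr$ close up the leftmost strand. The positive braid generator $\sigma_r$ has smoothings $c_0=1$ and $c_1=U_r\bar U_r$.

A \emph{permutation braid} is a positive braid in which any two strands cross at most once. It is determined by its permutation. Examples are the half twist $\Delta_m$ on $m$ strands and, on an even number of strands, the braid $\beta_k$ which exchanges the $k$ strands just left of the middle with the $k$ strands just right of it. The permutations of the $\beta_k$ are the shortest representatives of the double cosets of $S_m\times S_m$ in $S_{2m}$. Hence a permutation braid which carries exactly $k$ strands from the left half to the right half has the form
\begin{equation}\label{coset}
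\gamma\,\beta_k\,\gamma',
\end{equation}
where $\gamma$ and $\gamma'$ are positive braids with no crossings between the two halves.

The categorified Jones-Wenzl projector $P_m$ \cite{ck,ro1} is a complex on $m$ strands with the following properties.
\begin{enumerate}
\item[(P1)] The identity diagram occurs exactly once, as a subcomplex in bidegree $(0,0)$.
\item[(P2)] $P_mU_r\simeq 0$ and $\bar U_rP_m\simeq 0$ for all $r$.
\item[(P3)] Each term is a direct summand of a term in the complex of a positive braid.
\end{enumerate}
We may assume (P3) because $P_m$ is the limit of the powers of the full twist \cite{ro1}. We also use the standard consequences of (P1) and (P2). If $C$ satisfies (P1), for instance a positive braid or a smaller projector, then $P_mC\simeq P_m\simeq CP_m$. Up to homotopy, $P_m$ is invariant under rotation by $\pi$ and slides along a cable through crossings. As in \cite{ck,ro2}, we often filter a complex by the terms of one of its factors and replace each piece by a homotopy equivalent one.

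Between circle-free diagrams, every homogeneous morphism other than a multiple of an identity has positive degree. So there is an additive functor $\epsilon$ from diagrams on $m$ strands to graded modules which sends the identity diagram to the ground ring, and which kills all other circle-free diagrams and all morphisms of positive degree between circle-free diagrams. It satisfies
\begin{equation}\label{mult}
\epsilon(MN)=\epsilon(M)\otimes\epsilon(N)=\epsilon(M\otimes N),
\end{equation}
and it takes any braid or projector to a module of rank one.

Now fix $n\geq 1$. Call a complex \emph{negligible} if it is homotopy equivalent to one whose terms are circle-free diagrams with quantum shifts at least $n$. These complexes form a triangulated subcategory of the homotopy category. We write $\approx$ for isomorphism in the quotient category.

Changing a $0$-smoothing to a $1$-smoothing adds $1$ to the quantum shift and creates at most one circle. Together with (P3), this gives the following principle.
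\begin{enumerate}
\item[(N)] Let a box lie in a diagram made of crossings and projectors. Suppose that, after $0$-smoothing the crossings and erasing the projectors, no circle-free filling of the box yields more than $c$ circles. Then filling the box with a negligible complex and multiplying by $a^c$ gives a negligible complex.
\end{enumerate}
In all our applications, the strands of the identity filling lie on distinct components, so we can take $c$ to be the number of circles for that filling. This will always be our normalization. Hence $\approx$ is preserved by all the gluing operations below.

Parts (a) and (b) of the next lemma are variants of estimates in \cite{ro1}. Parts (c) and (d) adapt the argument of \cite{ar,ro2}.

\begin{lem}\label{proj}
We have
\begin{enumerate}
\item[(a)] $\Delta_mU_r\simeq s^{m-1}a\,U_{m-r}\Delta_{m-2}$;
\item[(b)] $\Delta_m\approx P_m$ for $m\geq n$;
\item[(c)] $a\tr(P_m)\approx P_{m-1}$ for $m>n$;
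\item[(d)] $(1\otimes P_{m-1})(P_{n+1}\otimes 1_{m-n-1})\approx P_m$ for $m>n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), undo the kink in the cup, which gives $sa$. Then pull the cup across the other $m-2$ strands, which gives $s^{m-2}$.

The cone of $\Delta_m\to\Delta_mP_m\simeq P_m$ is built from the complexes $\Delta_mD$, where $D$ is a term of $P_m$ other than the identity. Each $D$ has a cup and a nonnegative quantum shift. So (b) follows from (a) and the observation preceding (N).

Next, $\Delta_m=(1\otimes\Delta_{m-1})\sigma_1\dotsm\sigma_{m-1}$. Removing a kink gives $a\tr(\Delta_m)\simeq\Delta_{m-1}\sigma_1\dotsm\sigma_{m-2}$, and (c) follows from (b).

Let $C$ be the left side of (d). The cone of $C\to P_mC\simeq P_m$ is built from the complexes $DC$, where $D=D'\bar U_r$ is a term of $P_m$. If $r\geq 2$, then $DC\simeq 0$. If $r=1$, use (b) to replace $P_{m-1}$ by $\Delta_{m-1}$, and consider a complete smoothing $S$ of $1\otimes\Delta_{m-1}$.

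Suppose that, for some $2\leq p\leq n+1$, no crossing $\sigma_p$ is $1$-smoothed in $S$. Then $\bar U_1S$ has a left tensor factor with $p$ bottom points and $p-2$ top points. It therefore has a cap among the first $n+1$ points and is killed by $P_{n+1}$. Otherwise, first $1$-smooth one $\sigma_p$ for each of these $n$ values of $p$. This produces no circle and has quantum shift $n$. The remaining smoothings, the term $D$ and the projector preserve negligibility as in (N). Hence the cone is negligible.
\end{proof}

All our lower bounds will come from one inequality. Let $\Gamma=\bar U_2\sigma_1\sigma_3U_2$ be the clasp with two bottom and two top points, and let $\Gamma_n$ be its $n$-cable. The proof uses the link splitting deformation of \cite{bs}, extended to tangles in \cite{gule}, and an obstruction argument in the style of \cite{gh}.

\begin{lem}\label{key}
Over any field, $\dim H(\epsilon(\Gamma_n))\geq 2^n$.
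\end{lem}

\begin{proof}
The complex $\epsilon(\Gamma)$ is $s\oplus s\to a^{-1}\oplus a$, with a differential of rank one. So its homology has dimension $2$.

We may assume that the field is infinite. Consider an oriented, checkerboard shaded tangle diagram in which each strand has a scalar weight. For an edge $e$, let $x_e$ be the dot on $e$, and put $\eta_e=1$ or $-1$ according as the shaded region is on its left or right. At a crossing with incoming edges $e_1,e_2$ of weights $w_1,w_2$, set
\begin{equation*}
\lambda=\eta_{e_1}w_1+\eta_{e_2}w_2=\pm(w_1-w_2).
\end{equation*}
Add $\lambda$ times the reverse saddle $c_0\to c_1$ to the differential $d$ at each crossing, and call the result $\delta=d+h$.

The two saddles at a crossing compose to $x_e+x_{e'}$, where $e$ and $e'$ are the incoming and outgoing edges of either strand. Since $\eta_{e'}=-\eta_e$, the sum giving $\delta^2$ telescopes to a combination of dots at the endpoints. So $\delta^2=0$ after applying $\epsilon$. Let $\kappa$ be the dimension of the resulting homology. Since $h$ raises the quantum degree, the associated spectral sequence shows that $\kappa$ is at most the dimension of the homology of $d$.

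If $\lambda\neq 0$ at a crossing, then changing this crossing interchanges $c_0$ and $c_1$ and does not change $\lambda$. Rescaling one smoothing identifies the two deformed complexes, so $\kappa$ is unchanged.

The second and third Reidemeister moves also preserve $\kappa$. Indeed, the two sides of such a move are diagrams of the same braid. After a shift, their complexes are related by a homotopy equivalence $F_0\colon C\to C'$. Braid complexes are invertible, so $\operatorname{Hom}(C,C')\simeq\operatorname{Hom}(1,1)$ has homology only in homological degree $0$. We can therefore solve
\begin{equation*}
d'F_k-F_kd=F_{k-1}h-h'F_{k-1}
\end{equation*}
successively for $F_k$ of bidegree $(2k,2k)$. The right side has odd homological degree, and it is a cycle because $\delta^2$ and $\delta'^2$ are the same combination of boundary dots. The finite sum $\sum_k F_k$ intertwines $\delta$ and $\delta'$. After we glue in the rest of the diagram and apply $\epsilon$, it is a filtered map whose associated graded map is a homotopy equivalence. This proves the claim.

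Now give the $r$th copies of both strands of $\Gamma$ the weight $w_r$, with $w_1,\dotsc,w_n$ distinct. Change crossings so that the $r$th copy of $\Gamma$ passes over the $r'$th whenever $r<r'$. By second and third moves, the result becomes $\beta\,\Gamma^{\otimes n}\beta'$ for some braids $\beta,\beta'$. At the crossings of $\Gamma^{\otimes n}$ we have $\lambda=0$. By (\ref{mult}), $\kappa=2^n$.
\end{proof}

\section{$\Psi_K(t,q)$}

Let $G$ be a connected plane graph with $V$ vertices and no loops. It is the Tait graph of an alternating diagram $K$ on the sphere, with one crossing on each edge. We choose the crossings so that the $0$-smoothing of $K$ consists of one circle around each vertex. Cut $K$ open at a base point, replace each strand by $n$ parallel strands and put $P_n$ on every edge of the diagram. If $T$ is the resulting complex on $n$ strands, then
\begin{equation*}
\Kh_n(K)=H\bigl(a^{n(V-1)}\epsilon(T)\bigr).
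\end{equation*}
For a knot, the projectors slide to the base point, where $\epsilon$ removes them. We then recover the homology of \cite{kh}, up to grading conventions.

The Euler characteristic $\sum(-1)^iq^{j/2}\dim\Kh_n^{i,j}(K)$ is the colored Jones polynomial for the representation of dimension $n+1$, divided by that of the unknot and shifted to begin with $1$. These series converge to $\Phi_K(q)$. In quantum degrees $j<n$, Lemma \ref{proj}(b) allows us to replace the projectors by half twists. So in this range the homology is finitely generated, and it vanishes unless $j$ is even and nonnegative.

A \emph{network} is a plane graph with two terminals, drawn on the far left and far right. It defines a tangle with four ends. Cabling as above, and multiplying by $a^n$ for each non-terminal vertex, we get a complex on $2n$ strands. The left $n$ strands run along the left terminal and the others along the right terminal. With $\Pi=P_n\otimes P_n$, a single edge gives
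\begin{equation}\label{X}
X=\Pi\beta_n\Pi\simeq\Pi\Delta_{2n}\Pi\approx P_{2n}.
\end{equation}

Parallel composition of networks is the product $MN$. Series composition $M*N$ is obtained from $a^nM\otimes N$ by joining the two inner cables with nested caps above and nested cups below. Finally, let $\tau(M)$ be the result of closing up the right $n$ strands of $a^nM$ and applying $\epsilon$. If $M$ comes from a network, then $\tau(M)$ computes $\Kh_n$ for the underlying graph, with the base point on the left terminal. For example, the pentagon, which is the Tait graph of $5_1$, gives $\tau\bigl(X(X*X*X*X)\bigr)$.

Write $U^l$ and $\bar U^l$ for $l$ nested cups and caps in the middle. For $k+l\leq n$, define
\begin{equation*}
E_{k,l}=\Pi\,U^l\beta_k\bar U^l\,\Pi,\qquad E_k=E_{k,0}.
\end{equation*}
Thus $E_n=X$, and $\epsilon(E_k)$ has rank one in bidegree $(0,0)$. Part (a) below is a recursive form of Rozansky's formula for a colored crossing \cite{ro2}.

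\begin{lem}\label{rules}
The following hold.
\begin{enumerate}
\item[(a)] For $k\geq 1$, there is a map $E_{k-1,l}\to E_{k,l}$ with cone homotopy equivalent to $s^{2k-1}E_{k-1,l+1}$.
\item[(b)] $E_{0,l}*X\simeq a^lE_l$.
\item[(c)] $E_kE_l\approx E_{\min(k+l,\,n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\beta_k=\alpha\sigma$, where $\sigma$ is the middle generator, and resolve $\sigma$. The permutation braid $\alpha$ carries $k-1$ strands from left to right. By (\ref{coset}), the $0$-smoothing gives $E_{k-1,l}$.

The $1$-smoothing replaces $\beta_k$ by $s\,\alpha U^1\bar U^1$, and $sa\,\alpha U^1\simeq\beta_kU^1$. Since $\Delta_{2k}=(\Delta_k\otimes\Delta_k)\beta_k$, the upper projectors allow us to interchange $\beta_k$ and $\Delta_{2k}$. Lemma \ref{proj}(a) then replaces $\beta_kU^1$ by $s^{2k-1}a\,U^1\beta_{k-1}$. So the $1$-smoothing gives $s^{2k-1}E_{k-1,l+1}$.

(b) The projectors on the inner cables slide through the crossing of $X$ and are absorbed on the right. Straightening the cups and caps, we obtain
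\begin{equation*}
E_{0,l}*X\simeq a^n\,\Pi\bigl(1_{n-l}\otimes\tr^{\,n-l}(\beta_n)\bigr)\Pi .
\end{equation*}
On $2k$ strands we have
\begin{equation*}
\beta_k=(\sigma_k\dotsm\sigma_2)\,\sigma_1\,(1_2\otimes\beta_{k-1})\,(\sigma_2\dotsm\sigma_k).
\end{equation*}
Closing the first strand turns $\sigma_1$ into a kink, which contributes $a^{-1}$. What remains is the permutation braid which exchanges the blocks $[2,k]$ and $[k+2,2k]$ and fixes $k+1$. It can also be written as
\begin{equation*}
(\sigma_{k+1}\dotsm\sigma_{2k-1})\,(1\otimes\beta_{k-1}\otimes 1)\,(\sigma_{2k-1}\dotsm\sigma_{k+1}).
\end{equation*}
The outer factors lie in the right cable and are absorbed by its projectors. Hence each trace replaces $\beta_k$ by $a^{-1}\beta_{k-1}$, which proves (b).

(c) By Lemma \ref{proj}(b), $E_kE_l\approx\Pi\,\beta_k(\Delta_n\otimes\Delta_n)\beta_l\,\Pi$. Suppose that $k+l\leq n$. The half twists move the strands exchanged by $\beta_l$ to the outermost positions, where $\beta_k$ does not touch them. So we have a permutation braid which carries $k+l$ strands from left to right, and (\ref{coset}) applies. If $k+l>n$, then the first case and (\ref{X}) give
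\begin{equation*}
E_kE_l\approx E_kE_{n-k}E_{k+l-n}\approx P_{2n}E_{k+l-n}\simeq P_{2n}\approx E_n.\qedhere
\end{equation*}
\end{proof}

We next compare $\tau$ with $\epsilon$. For an unshifted circle-free diagram $D$, the module $\tau(D)$ lies in nonnegative degrees, and $\tau(1)$ has rank one in degree $0$. Define $\pi\colon\tau(D)\to\epsilon(D)$ to be the projection onto degree $0$ if $D=1$, and zero otherwise. Morphisms of positive degree have image in positive degrees, so $\pi$ is a natural transformation.

Let $\He(M)$ and $\Ht(M)$ be the homology of $\epsilon(M)$ and $\tau(M)$ in quantum degrees $j<n$. Both vanish on negligible complexes, so they are homological functors on the quotient category.

\begin{lem}\label{close}
Suppose that the terms of $M$ and $N$ are circle-free diagrams with nonnegative quantum shifts. Then $\pi\colon\Ht(MXN)\to\He(MXN)=\He(MN)$ is an isomorphism.
\end{lem}

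\begin{proof}
The case $l=0$ in the proof of Lemma \ref{rules}(b), rotated by $\pi$, shows that $H(\tau(X))$ has rank one and is free. The $0$-smoothing provides a cycle which maps to a generator of $\epsilon(X)$. This settles the case $M=N=1$. In general, replace $X$ by $P_{2n}$ using (\ref{X}), and filter by the terms of $M$ and $N$. By (P2), only identity terms contribute. Each of them gives a nonnegative quantum shift of the first case.
\end{proof}

The hypothesis holds for the complexes of networks, for the $E_k$ and for their series and parallel compositions, by the observation preceding (N).

\section{Proof of Theorem \ref{main}}

We fix $n$ and consider homology in quantum degrees $j<n$, unless stated otherwise.

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
We allow multiple edges in $G$. Choose an edge, and let $N$ be the complex of the complementary network. There are four positions for the base point next to the corresponding crossing. They give $\Ht(XN)$, $\Ht(NX)$ and the same expressions with $N$ rotated. By Lemma \ref{close}, all four are isomorphic to $\He(N)$. As the diagram is connected, the homology does not depend on the base point.

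To compare the colors $n$ and $n+1$, give each vertex $v$ a color $c_v\in\{n,n+1\}$. Draw $c_v$ concentric circles around $v$, and join the circles of $u$ and $v$ by $P_{c_u+c_v}$ for each edge $uv$. Cut at the base point, multiply by $a$ for each closed circle and apply $\epsilon$. By (\ref{X}), the two constant colorings compute $\Kh_n$ and $\Kh_{n+1}$ in our range. It suffices to lower one color $c_u$ from $n+1$ to $n$.

Go around $u$, visiting its projectors in turn. Each projector but the last can borrow a $P_{n+1}$ from the next one. Lemma \ref{proj}(d) then frees the innermost circle of $u$ from it. At the last projector, Lemma \ref{proj}(c) removes this circle. If $u$ carries the base point, we instead insert $P_{n+1}$ at the base point, which does not affect $\epsilon$. We then free the innermost strand from all the projectors on edges, and delete it by (\ref{mult}). This proves independence of $n$. Since $j$ is even, taking Euler characteristics gives $\Psi_G(-1,q)=\Phi_K(q)$.

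Let $v$ be a cut vertex. By planarity, the edges from $v$ to some component of $G-v$ are consecutive around $v$. With the base point just before these edges, $T$ is a product of two complexes, and (\ref{mult}) applies. By induction, the homology is that of the tensor product of the complexes of the blocks of $G$.

Now let $G$ be a block with an edge $uv$. Its \emph{pieces} are the edges joining $u$ and $v$, and the components of $G-\{u,v\}$ with their attaching edges. Every piece meets both $u$ and $v$, so the pieces are networks $N_1,\dotsc,N_r$ composed in parallel. One of them is $X$. By Lemma \ref{close}, the homology is that of
\begin{equation*}
\epsilon(N_1)\otimes\dotsb\otimes\epsilon(N_r).
\end{equation*}
Since $\epsilon(X)$ is the ground ring, further edges from $u$ to $v$ have no effect. This completes (i). Over a field, the two tensor decompositions give (ii), because each block or piece lies in $G_1$ or in $G_2$.
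\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iii)]
We work over a field, in the quotient category. An \emph{expansion} of $M$ is a sequence
\begin{equation*}
0=M_0\to M_1\to\dotsb\to M_r\approx M
\end{equation*}
whose cones are $C_p\approx\mu_pE_{k_p}$, where each $\mu_p$ is a monomial in $s$ and $a$ with nonnegative exponents. Its \emph{symbol} is $\sum_p\mu_pz^{k_p}$. By the octahedral axiom, if the cones of a sequence have expansions, then they combine to an expansion of its last term.

Call an expansion \emph{perfect} if all the maps $\He(M_{p-1})\to\He(M_p)$ are injective. By the long exact sequences, this holds if and only if the Poincar\'e polynomial of $\He(M)$ agrees with the symbol at $z=1$, modulo $q^{n/2}$. The edge $X$ has a perfect expansion with symbol $z^n$.

\emph{Step 1: parallel composition.} Suppose that the networks $M$ and $N$ have perfect expansions. By Lemma \ref{rules}(c), $MN$ has an expansion whose symbol is the product of their symbols, with $z^k$ replaced by $z^n$ for $k>n$. It is perfect by (\ref{mult}).

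\emph{Step 2: the clasp.} Iterating Lemma \ref{rules}(a) builds $E_k$ from $2^k$ shifted copies of the $E_{0,l}$. The copies of $E_{0,l}$ are counted by the coefficient of $z^l$ in $\prod_{r=1}^k(1+s^{2r-1}z)$. We may take the sequence for $E_k$ to be an initial segment of the sequence for $E_n$. By Lemma \ref{rules}(b) and (\ref{sa}), $E_k*X$ has an expansion with symbol
\begin{equation}\label{sym}
\prod_{r=1}^k(1+tq^rz)=\sum_{l\geq 0}t^lq^{\frac{l(l+1)}{2}}\qb{k}{l}z^l .
\end{equation}

These expansions exist already in the homotopy category. Put $Y=X*X$. Its projectors slide to the boundary, so $\epsilon(Y)\simeq a^n\epsilon(\Gamma_n)$. The expansion of $Y$ has $2^n$ cones, each with homology of dimension one under $\epsilon$. By Lemma \ref{key}, no cancellation can occur. Hence all the expansions (\ref{sym}) are perfect, and
\begin{equation}\label{inj}
\He(E_k*X)\to\He(E_n*X)\quad\text{is injective for all } k.
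\end{equation}

\emph{Step 3: a natural embedding.} Put $F(M)=\Ht(YM)$. The complexes $\tau(YM)$ and $\tau(X(M*X))$ describe the same triangle, with sides $X$, $X$ and $M$ and with the same base point. They differ only by a rotation of one copy of $X$. So Lemma \ref{close} gives
\begin{equation}\label{F}
F(M)\cong\He(M*X),
\end{equation}
naturally in $M$, when $M$ is a network or some $\mu E_k$. There is also the natural map
\begin{equation*}
\pi_M\colon F(M)\to\He(YM)=\bigl(\He(Y)\otimes\He(M)\bigr)_{j<n}.
\end{equation*}
For $M=E_n=X$, it is an isomorphism by Lemma \ref{close}. The map $F(E_k)\to F(E_n)$ is injective by (\ref{inj}) and (\ref{F}). By naturality, $\pi_{E_k}$ is injective for every $k$. The same then holds for each $\mu E_k$.

\emph{Step 4: series composition with an edge.} Let the network $M$ have a perfect expansion. We show by induction on $p$ that $\pi_{M_p}$ and $F(M_{p-1})\to F(M_p)$ are injective. Consider the commutative diagram with exact rows
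\begin{equation*}
\begin{array}{ccccc}
F(M_{p-1}) & \longrightarrow & F(M_p) & \longrightarrow & F(C_p)\\[2pt]
\big\downarrow & & \big\downarrow & & \big\downarrow\\[2pt]
\He(YM_{p-1}) & \longrightarrow & \He(YM_p) & \longrightarrow & \He(YC_p).
\end{array}
\end{equation*}
The lower left map is injective because the expansion is perfect. The left vertical map is injective by induction, so the upper left map is injective. The right vertical map is injective by Step 3. An element in the kernel of the middle vertical map therefore comes from $F(M_{p-1})$, and so it is zero. This completes the induction.

It follows that $F(M)\cong\bigoplus_pF(C_p)$. By (\ref{F}),
\begin{equation*}
\He(M*X)\cong\bigoplus_p\He(\mu_pE_{k_p}*X).
\end{equation*}
By Step 2, $M*X$ thus has a perfect expansion. Its symbol is obtained from that of $M$ by substituting (\ref{sym}) for each $z^k$.

\emph{Step 5: the tree.} For a vertex $v$ of $G-o$, let $N_v$ be the network with terminals $o$ and $v$ formed by the subtree at $v$ and its edges to $o$. Since $G$ is $2$-connected, every such subtree is joined to $o$. So $N_v$ is the parallel composition of the networks $N_c*X$, for the children $c$ of $v$, together with $X$ if $v$ is adjacent to $o$. The order of the factors is given by the embedding.

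By Steps 1 and 4, every $N_v$ has a perfect expansion. The root $v_0$ is adjacent to $o$, so Lemma \ref{close} shows that the homology of $K$ is $\Ht(N_{v_0})\cong\He(N_{v_0})$. At $z=1$, the symbol of $N_{v_0}$ is the right side of (\ref{tree}) with each $m_v$ replaced by $\min(m_v,n)$. This replacement changes nothing modulo $q^{n/2}$. Letting $n\to\infty$ gives (\ref{tree}).
\end{proof}

For the corollaries, we use the $q$-binomial theorem in the form
\begin{equation}\label{qbt}
\sum_{k\geq 0}t^kq^{\frac{k(k+1)}{2}}\qb{m}{k}\qb{k}{l}=t^lq^{\frac{l(l+1)}{2}}\qb{m}{l}\frac{(-tq)_m}{(-tq)_l},\qquad 0\leq l\leq m\leq\infty .
\end{equation}

\begin{proof}[Proof of Corollary \ref{c1}]
For $G\in\mathcal{A}$, Theorem \ref{main} expresses $\Psi_G$ as a product of sums (\ref{tree}), independently of the field. By the universal coefficient theorem, the integral groups are free.

The network of an alternating rational tangle is built from an edge by adding edges in series or in parallel. By induction, after multiple edges are reduced, it is obtained from a path between the terminals by gluing on polygons along edges. The Tait graph of an alternating Montesinos diagram consists of such networks, either in parallel or in a cycle. So the reduced graph is obtained by gluing polygons to a cycle or to a union of paths with common ends. It therefore lies in $\mathcal{A}$. Two-bridge links are a special case, in which only polygons occur. In the evaluations of \cite{ko}, the reduced Tait graph has one $b$-gon for each factor $h_b$ (see \cite[Section 3]{ko} and \cite{os}), and that polygon contributes $H_b$.

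The graph of $8_5$ consists of three paths of lengths $2$, $3$ and $3$ joining two vertices $o$ and $v$. Take the middle vertex of the shortest path as the root. Let $k$ and $l$ be the variables at the two children of $v$. Summing the other three variables with (\ref{qbt}) gives (\ref{85}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Write $H_{2k+1}$ in the form (\ref{tree}), with $n_0=\infty$ and $n_{2k}=0$, and sum over $n_1,n_3,\dotsc,n_{2k-1}$ using (\ref{qbt}). The quotients telescope to $(-tq)_\infty$. With $N_r=n_{2r}$, the remaining sum is $A_k(t^2,q)$. This proves (a).

For (b), put $y=1/(Q-1)$. After division by $Q(Q-1)^{V-1}$, the claim is that the chromatic polynomial equals $\sum_pr_p(-y)^p$. In (\ref{tree}), the exponent of $t$ never exceeds that of $q$. So both sides are multiplicative under gluing, and we may assume that $G$ is as in Theorem \ref{main}(iii). Then $r_p$ counts the tuples with $n_v\in\{0,1\}$, $n_v\leq m_v$ and $\sum_v n_v=p$.

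Fix the color of $o$. Let $\theta_v=1$ if the color of $v$ differs from it, and $\theta_v=0$ otherwise. Let $u$ be the parent of $v$. The average of $\theta_v^{\,m}$ over the $Q-1$ colors which differ from that of $u$ is $1$ if $m=0$, and $1-y\theta_u$ if $0<m\leq\infty$. In both cases it equals
\begin{equation*}
\sum_{0\leq n_v\leq\min(m,1)}(-y\theta_u)^{n_v}.
\end{equation*}
An edge from $v$ to $o$ contributes a factor $\theta_v=\theta_v^{\,\infty}$. Averaging from the leaves to the root now gives $\sum_pr_p(-y)^p$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} G.E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{ar} C. Armond, \emph{The head and tail conjecture for alternating knots}, Algebr. Geom. Topol. \textbf{13} (2013), 2809--2826.

\bibitem{ad} C. Armond, O. Dasbach, \emph{Rogers-Ramanujan type identities and the head and tail of the colored Jones polynomial}, arXiv:1106.3948.

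\bibitem{bn} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem{bs} J. Batson, C. Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. \textbf{164} (2015), 801--841.

\bibitem{bo} P. Beirne, R. Osburn, \emph{$q$-series and tails of colored Jones polynomials}, Indag. Math. \textbf{28} (2017), 247--260.

\bibitem{be} E. Berry, R. Guo, J.A. Higgins, E. Perez, H. Zaslow, \emph{Rational knots, quivers, and tails of colored HOMFLY-PT polynomials}, arXiv:2611.11685.

\bibitem{ck} B. Cooper, V. Krushkal, \emph{Categorification of the Jones-Wenzl projectors}, Quantum Topol. \textbf{3} (2012), 139--180.

\bibitem{eh} M. Elhamdadi, M. Hajij, \emph{Pretzel knots and $q$-series}, arXiv:1512.00129.

\bibitem{gl} S. Garoufalidis, T. L\^e, \emph{Nahm sums, stability and the colored Jones polynomial}, Res. Math. Sci. \textbf{2} (2015), Art. 1.

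\bibitem{gnv} S. Garoufalidis, S. Norin, T. Vuong, \emph{Flag algebras and the stable coefficients of the Jones polynomial}, arXiv:1309.5867.

\bibitem{ggs} E. Gorsky, S. Gukov, M. Sto\v{s}i\'c, \emph{Quadruply-graded colored homology of knots}, Fund. Math. \textbf{243} (2018), 209--299.

\bibitem{gh} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov-Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678.

\bibitem{gor} E. Gorsky, A. Oblomkov, J. Rasmussen, \emph{On stable Khovanov homology of torus knots}, Exp. Math. \textbf{22} (2013), 265--281.

\bibitem{gule} O.S. Gujral, A.S. Levine, \emph{Khovanov homology and cobordisms between split links}, arXiv:2009.03406.

\bibitem{ha} M. Hajij, \emph{The bubble skein element and applications}, J. Knot Theory Ramifications \textbf{23} (2014), 1450076.

\bibitem{ko} A. Keilthy, R. Osburn, \emph{Rogers-Ramanujan type identities for alternating knots}, J. Number Theory \textbf{161} (2016), 255--280.

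\bibitem{kh} M. Khovanov, \emph{Categorifications of the colored Jones polynomial}, J. Knot Theory Ramifications \textbf{14} (2005), 111--130.

\bibitem{os} R. Osburn, M. Storzer, \emph{Arborescent links and modular tails}, arXiv:2504.18060.

\bibitem{ro1} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. \textbf{225} (2014), 305--326.

\bibitem{ro2} L. Rozansky, \emph{Khovanov homology of a unicolored B-adequate link has a tail}, Quantum Topol. \textbf{5} (2014), 541--579.

\bibitem{xu} Y. Xu, \emph{Colored HOMFLY homology for positive two-strand torus knots}, arXiv:2611.35424.

\end{thebibliography}
\end{document}
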